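\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\BWT}{\mathsf{BWT}}
\newcommand{\MTF}{\mathsf{MTF}}
\newcommand{\RLX}{\texttt{RLX}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Pat}{P\v{a}tra\c{s}cu}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\title{A Short Proof of the Local Decodability\\ of the Burrows-Wheeler Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sinha and Weinstein showed that a text of length $n$ can be stored within $\tilde O(n\lg t/t)+n^{1-\Omega(1)}$ bits of the size of its compressed Burrows-Wheeler transform, so that any character is recovered in $O(t)$ time. Their central result is a \textsc{Rank} data structure whose redundancy decreases exponentially with the query time. Its proof rests on \Pat's theorem on compressing augmented B-trees.

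We give a short proof that needs no earlier data structure. On a block of $r$ characters, the decompressor is an automaton with $r^{O(1)}$ states. A counting argument shows that the input of any automaton can be rewritten, with two extra bits and a shared table, so that its sequence of states can be binary searched. These two facts give the \textsc{Rank} theorem, and its additive $n^{1-\Omega(1)}$ term disappears.
\end{abstract}

\section{Introduction}

Compressors in the \texttt{bzip} family first permute a text $x\in\Sigma^n$ by the Burrows-Wheeler transform \cite{BW}. They then apply Move-to-Front (MTF) coding \cite{BSTW}, run-length coding and a zeroth-order entropy code to the permuted string $L=\BWT(x)$. The result is denoted $\RLX(L)$. Each of these stages is undone sequentially, so the compressed file offers no quick way to read a single character of $x$. Sinha and Weinstein \cite{SW} asked how much space such access costs.

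\begin{quote}
\textbf{Problem 1.} \emph{How many bits must be added to $|\RLX(\BWT(x))|$ if every $x_i$ is to be available in time $t$?}
\end{quote}

The FM-index \cite{FM} gives $\tilde O(n/\sqrt t)$ bits, and the main theorem of \cite{SW} improves this almost quadratically. We reprove that theorem. As in \cite{SW}, the alphabet has constant size and the model is the word-RAM with $\Theta(\lg n)$-bit words. Throughout, $n$ is sufficiently large, $t$ is an integer, and $\delta>0$ is a small constant. All constants may depend on $|\Sigma|$.

\begin{theorem}[Local decoding of BWT]\label{thm:decode}
For every $t\ge2$, every $x\in\Sigma^n$ can be stored in
\[
|\RLX(\BWT(x))|+O\Big(\frac{n\lg n\lg t}{t}\Big)+n^{1-\Omega(1)}
\]
bits, so that any $x_i$ is retrieved in time $O(t)$, and any substring of length $\ell$ in time $O(t+\ell\lg t)$. For $t\le n^\delta$ the last term can be omitted.
\end{theorem}

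The informal statements in \cite{SW} write the last term as $n^{0.9}$. What is proved there is $n^{1-\Omega(1)}$, with an exponent depending on $|\Sigma|$ (see Sections 4.4 and 5 of \cite{SW}), and we prove the same form. For $t>n^\delta$, neither proof yields the literal exponent $0.9$.

The second result of \cite{SW} concerns pattern matching.

\begin{theorem}[Counting occurrences]\label{thm:count}
For $1\le t\le\delta\lg n$, every $x\in\Sigma^n$ can be stored in $|\RLX(\BWT(x))|+n\lg n/2^t$ bits, so that the occurrences of any pattern of length $\ell$ are counted in time $O(t\ell)$.
\end{theorem}

Both results are routine consequences of the following theorem, which carries all of the difficulty. A \textsc{Rank} query $(c,i)$ asks for the number $rk_L(c,i)$ of occurrences of $c$ among $L_1,\dots,L_i$.

\begin{theorem}[Rank over $\RLX$]\label{thm:rank}
For $1\le t\le\delta\lg n$, every $L\in\Sigma^n$ can be stored in $|\RLX(L)|+n\lg n/2^t$ bits, so that \textsc{Rank} queries are answered in time $O(t)$.
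\end{theorem}

In \cite{SW}, Theorems \ref{thm:count} and \ref{thm:rank} have a further term $n^{1-\Omega(1)}$. All our bounds include the look-up tables. Section \ref{sec:wide} shows that the same argument also gives the locally decodable MTF code of \cite{SW}, and extends its sharper trade-off to $\RLX$. We do not treat their cell-probe lower bound, which is a separate result.

\paragraph{Techniques.}
The proof in \cite{SW} builds trees over the MTF symbols. Each node is labeled with a permutation of the MTF stack, a vector of counts transported by such permutations, and a rounded entropy. Long runs are split, with a lemma bounding the effect on the entropy, and a predecessor structure locates the right tree. Finally the trees are compressed by \Pat's aB-tree theorem \cite{Pat}. This is a substantial ingredient in itself: it uses a recursive variable-length encoding whose parameters depend on the label of each node.

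We work in the opposite order. We compress first, with an ordinary arithmetic code, and build the tree over the \emph{compressed bits}. The tree then has no entropy to account for. It only has to turn $k$ digits into $k$ digits and two bits, and it stores one digit of the same width at every node. This takes one induction (Lemma \ref{lem:search}), which replaces the aB-tree theorem. The MTF stack and the counts are simply part of the state of the decoder (Lemma \ref{lem:decoder}), so no structural property of MTF is used. Blocks are cut at fixed positions of $L$, so there is no predecessor search and no separate analysis of long runs.

\subsection{Related Work}

The only earlier proof of these theorems that we know is that of \cite{SW}. The reductions of Theorems \ref{thm:decode} and \ref{thm:count} to \textsc{Rank} are due to Ferragina and Manzini \cite{FM}, and we choose their parameters as \cite{SW} do. Block headers and shared tables are also used in these papers and in \cite{Pat}.

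\Pat\ \cite{Pat} obtained the exponential trade-off for \textsc{Rank} with respect to zeroth-order entropy. His \emph{spill-over} idea is to write out most of the information at a node and pass the remainder to its parent. It was developed further by Dodis, \Pat\ and Thorup \cite{DPT} and made dynamic by Li, Liang, Yu and Zhou \cite{LLYZ}. Lemma \ref{lem:search} is a fixed-width form of this idea.

Closest to that lemma is the work of Viola, Weinstein and Yu \cite{VWY} on storing walks in a fixed graph. They obtain logarithmic access time from aB-trees. For constant access time they group subwalks into nearly equal ``bundles'' that agree on a vertex, and analyze these by a spectral argument. Our bins resemble their bundles, but need no mixing assumption and allow a growing number of states.

The code in Lemma \ref{lem:decoder} is finite-precision arithmetic coding \cite{Ris,WNC}. Howard and Vitter \cite{HV} treat such coders as finite-state machines, and encoding backwards is familiar from Duda's asymmetric numeral systems \cite{Duda}. Our contribution is the observation that this preliminary step reduces the whole problem to the fixed-width case, together with the direct proof of that case.

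\paragraph{Organization.}
Section \ref{sec:prelim} gives the definitions. Section \ref{sec:overview} derives Theorems \ref{thm:decode} and \ref{thm:count} from Theorem \ref{thm:rank}, which is proved in Sections \ref{sec:search} and \ref{sec:rank}. Section \ref{sec:wide} contains the extension and is not needed for the three theorems above.

\section{Background and Preliminaries}\label{sec:prelim}

Logarithms are binary, $\sigma=|\Sigma|$, and $rk_L(c,0)=0$.

\subsection{The Burrows-Wheeler Transform}

The text $x$ ends in a sentinel that occurs nowhere else and is the smallest letter of $\Sigma$. List the $n$ rotations of $x$ in lexicographic order and call them \emph{rows}. Their last letters form $L=\BWT(x)$. Let $s_c=\sum_{c'<c}rk_L(c',n)$ be the number of letters of $x$ that are smaller than $c$.

\begin{fact}[LF mapping \cite{BW}]\label{fact:lf}
If row $i$ is $uc$, where $c\in\Sigma$, then $cu$ is row $s_c+rk_L(c,i)$.
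\end{fact}

\begin{proof}
The map $uc\mapsto cu$ is an order-preserving bijection from the rows that end in $c$ to the rows that begin with $c$. The latter are consecutive and start at row $s_c+1$.
\end{proof}

\subsection{The $\RLX$ Benchmark}

MTF coding keeps the letters of $\Sigma$ in a \emph{stack}, initially sorted. It replaces each letter of $L$ by its current depth, a number in $\{0,\dots,\sigma-1\}$, and then moves that letter to the top. Given the stack at some position, one can decode $\MTF(L)$ from that position on.

A \emph{token} is either a single nonzero depth or a nonempty string of zeros. We \emph{parse} a string of depths by cutting it into its nonzero entries and its maximal runs of zeros. Let $p(a)$ be the relative frequency of the token $a$ in the parse of $\MTF(L)$, and put
\[
H=\sum_{a}\lg\frac1{p(a)},
\]
where the sum is over that parse, with repetitions. The string $\RLX(L)$ encodes the parse by a zeroth-order code, so $H\le|\RLX(L)|$. This inequality is also the only property of $\RLX$ used in \cite[Section 5]{SW}. We prove all bounds with $H$ in place of $|\RLX(L)|$.

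\section{Technical Overview}\label{sec:overview}

We first give the two reductions, and then describe the idea behind Theorem \ref{thm:rank}.

\begin{proof}[Proof of Theorem \ref{thm:decode}]
Let $\tau=\min(t,n^\delta)$ and $T=\lceil\tau/\lg\tau\rceil$. Store $L=\BWT(x)$ by Theorem \ref{thm:rank} with parameter $\lfloor\lg\tau\rfloor$. Let $\rho_j$ be the index of the row that ends at position $j$ of $x$. Store $\rho_j$ for $j=n$ and for every multiple $j$ of $T$. The total redundancy is $O(n\lg n\lg\tau/\tau)$, which is $n^{1-\Omega(1)}$ when $t>n^\delta$.

Given $\rho_j$, the letter $x_j$ is the unique $c$ with $rk_L(c,\rho_j)>rk_L(c,\rho_j-1)$, and Fact \ref{fact:lf} then gives $\rho_{j-1}$. This step costs $O(1)$ \textsc{Rank} queries. To read a substring of length $\ell$, walk backwards from the first stored position at or after its end. The time is $O((T+\ell)\lg\tau)=O(t+\ell\lg t)$.
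\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The rows that begin with a string $P$ form an interval $(\alpha,\beta]$. By Fact \ref{fact:lf}, the rows that begin with $cP$ form the interval $(s_c+rk_L(c,\alpha),\,s_c+rk_L(c,\beta)]$. Start from $(0,n]$ and read the pattern from right to left. After $O(\ell)$ \textsc{Rank} queries, the length of the interval is the number of occurrences.
\end{proof}

\subsection{Proof Overview of Theorem \ref{thm:rank}}

Cut $L$ into blocks of $r=\Theta(2^t)$ letters. We may spend $O(\lg n)$ extra bits on each block. Consider a decoder that reads the compressed block and counts how often it has output each letter. It needs only $O(\lg r)$ bits of memory, so it is an automaton with $r^{O(1)}$ states. A \textsc{Rank} query asks for its counters at the moment when a given number of letters have been output. We could find that moment by binary search if we had the sequence of states, but we cannot afford to store this sequence.

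Instead, read the compressed block as digits in a base $D$ much larger than the number of states. Suppose each half of the block has been summarized by one of about $D$ \emph{names}, which reveals the state at the end of that half. There are about $D^2$ pairs of names. Pack them into bins of size $D$, keeping pairs with different final states in different bins. There are again only about $D$ bins, because each state leaves at most one bin unfilled. We write down the position of the pair in its bin, which is one digit, and use the bin as the name of the whole. A query reverses this step, and so learns the state at the midpoint.

\section{Binary Search over the States of an Automaton}\label{sec:search}

Let $D=2^b$, and call the integers $0,\dots,D-1$ \emph{digits}. An \emph{automaton} is a finite set $Q$ of states with a map $\Delta$ that sends a state and a digit to a state. A start state $q_0$ and a word $z=z_1\cdots z_k$ of digits determine the states $q_j=\Delta(q_{j-1},z_j)$.

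\begin{lemma}\label{lem:search}
Fix an automaton and an integer $K$ with $K|Q|\le D$. There is a table of $O(D^3b)$ bits with the following property. For every $q_0$ and $1\le k\le K$, every word $z$ of $k$ digits has an encoding of $kb+2$ bits that supports this query: given $q_0$, $k$ and a predicate $\Pi$ that is false at $q_0$ and true at $q_k$, return $(q_{j-1},z_j)$ for some $j$ such that $\Pi$ is false at $q_{j-1}$ and true at $q_j$. A query takes $O(1+\lg k)$ word operations and evaluations of $\Pi$, provided that a digit fits in $O(1)$ machine words.
\end{lemma}

\begin{proof}
\emph{Names.} For every state $q$ and $1\le k\le K$ we define a set $\cN(q,k)$ of names, and an \emph{end state} $e(u)$ for each name $u$. The names in $\cN(q,1)$ are the digits $d$, with end states $\Delta(q,d)$. For $k\ge2$, put $k_1=\lfloor k/2\rfloor$ and $k_2=k-k_1$, and consider all pairs
\[
(u_1,u_2)\qquad\text{with}\qquad u_1\in\cN(q,k_1),\quad u_2\in\cN(e(u_1),k_2).
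\]
Group the pairs by the state $e(u_2)$. Divide each group into bins of $D$ pairs, allowing one smaller bin per group. The names in $\cN(q,k)$ are these bins, and the end state of a bin is the common value of $e(u_2)$.

Let $\nu_k=\max_q|\cN(q,k)|$ and $\eta=|Q|/D\le1/K$. We claim that $\nu_k\le D(1+\eta)^{k-1}$. This is clear for $k=1$, and for $k\ge2$ induction gives
\begin{equation}\label{eq:count}
\nu_k\le\frac{\nu_{k_1}\nu_{k_2}}{D}+|Q|\le D(1+\eta)^{k-2}+\eta D\le D(1+\eta)^{k-1}.
\end{equation}
Hence $\nu_k<3D$. Numbering each set $\cN(q,k)$, we can write any name in $b+2$ bits.

\emph{Encoding.} A word of length $k$, read from state $q$, is encoded by a name in $\cN(q,k)$ and a string of $k-1$ digits. The end state of the name will be the state reached by the word. A word of length $1$ is its own name. For $k\ge2$, encode the first $k_1$ digits from $q$, obtaining a name $u_1$. Encode the other $k_2$ digits from $e(u_1)$, obtaining a name $u_2$. The name of the word is the bin that contains $(u_1,u_2)$. Its string consists of the position $d$ of this pair in the bin, followed by the strings of the two halves. That makes $1+(k_1-1)+(k_2-1)=k-1$ digits, and $kb+2$ bits together with the name.

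\emph{Query.} The table maps $(q,k,u,d)$ to $(u_1,u_2,e(u_1))$, where $(u_1,u_2)$ is the pair at position $d$ of the bin $u\in\cN(q,k)$. It has at most $|Q|\cdot K\cdot3D\cdot D\le3D^3$ entries.

The search maintains a subword at whose start $\Pi$ is false and at whose end $\Pi$ is true. It holds the start state $q$, the length $k$ and the name $u$ of this subword, and the address of its string. While $k\ge2$, it reads the first digit $d$ of the string and looks up $(u_1,u_2,e(u_1))$. If $\Pi(e(u_1))$ is true, it continues with $(q,k_1,u_1)$ and advances the address by one digit. Otherwise it continues with $(e(u_1),k_2,u_2)$ and advances the address by $k_1$ digits. When $k=1$, the name is the input digit itself, and it returns $(q,u)$.
\end{proof}

\section{The Rank Data Structure}\label{sec:rank}

\paragraph{Setup and Notation.}
Fix an integer $2\le r\le n$, and cut $L$ into blocks of $r$ letters, the last possibly shorter. There are $A=\sigma-1+r$ tokens of length at most $r$. Put $M=(r+1)A$.

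For each integer $R$ with $M\le R<2M$, fix a partition of $\{0,\dots,R-1\}$ into intervals $I_R(a)$, one for each of these $A$ tokens, such that
\[
|I_R(a)|>(R-A)\,p(a).
\]
This is possible because the numbers $\lfloor(R-A)p(a)\rfloor+1$ sum to at most $R$. Every interval is nonempty, even when $p(a)=0$. Since $A/R\le1/(r+1)$, we have
\begin{equation}\label{eq:cost}
\frac{R}{|I_R(a)|}\le\min\Big\{2M,\ \frac{1+1/r}{p(a)}\Big\}.
\end{equation}

\subsection{A Finite-State Decoder}

The decoder holds two integers $0\le v<R<2M$, an MTF stack, and a counter for each letter. It starts with $R=1$, $v=0$, zero counters, and the true stack at the beginning of its block. It repeats the following steps, and stops as soon as it has output $r$ letters.
\begin{itemize}
\item \emph{Read}, if $R<M$. Take the next input bit $\beta$, and replace $(R,v)$ by $(2R,\,2v+\beta)$.
\item \emph{Write}, if $R\ge M$. Find the token $a$ with $v\in I_R(a)$, and replace $(R,v)$ by $(|I_R(a)|,\,v-\min I_R(a))$. Decode $a$ with the stack and output its letters one by one, incrementing their counters.
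\end{itemize}

\begin{lemma}\label{lem:decoder}
Every block $Y$ has a codeword, of some length $1\le\ell_Y\le(r+1)\lg(2M)$, on which the decoder outputs all of $Y$ before it asks for a further bit. Moreover, $\sum_Y\ell_Y\le H+O((n/r)\lg r)$.
\end{lemma}

\begin{proof}
Parse the part of $\MTF(L)$ that corresponds to $Y$ into tokens $a_1,\dots,a_h$, where $h\le r$. We want the write steps to produce these tokens in order. This requirement fixes the whole sequence of steps up to the $h$-th write, and the value of $R$ at each of them, without reference to $v$. The first step is a read.

Now choose the values of $v$ backwards, starting with $v=0$ after the last write. Suppose the value after a step is $v'$. If the step writes $a$, let the value before it be $v'+\min I_R(a)$, which lies in $I_R(a)$. If the step is a read, let the value before it be $\lfloor v'/2\rfloor$ and let the bit read be $v'\bmod2$. Both choices preserve $0\le v<R$, so we arrive at $v=0$ at the start, where $R=1$. On the chosen bits the decoder therefore follows exactly the prescribed steps. These bits are the codeword.

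Let $R_j$ be the value of $R$ just before the $j$-th write. Each read doubles $R$, and the final value of $R$ is below $2M$, so
\[
\ell_Y\le\lg(2M)+\sum_{j=1}^h\lg\frac{R_j}{|I_{R_j}(a_j)|}.
\]
The first bound in \eqref{eq:cost} gives $\ell_Y\le(r+1)\lg(2M)$. Using the first bound only for $j=1$ and $j=h$, and the second for the other tokens, gives
\[
\ell_Y\le3\lg(2M)+r\lg(1+1/r)+\sum_{1<j<h}\lg\frac1{p(a_j)}.
\]
The first two terms are $O(\lg r)$. Only $a_1$ and $a_h$ can be pieces of longer runs, so $a_2,\dots,a_{h-1}$ also occur, at the same places, in the parse of the entire string $\MTF(L)$. Summed over all blocks, the last term is thus at most $H$.
\end{proof}

\subsection{The Data Structure and Query Algorithm}

Let $Q$ be the set of configurations in which the decoder is about to read or has stopped. Then $|Q|\le(2M)^2\,\sigma!\,(r+1)^\sigma$. Put $K=\lceil(r+1)\lg(2M)\rceil$, and let $D=2^b$ be the least power of two with $D\ge K|Q|$. Thus $D=r^{O(1)}$.

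Define $\Delta(q,d)$ by giving the $b$ bits of $d$ to the decoder in configuration $q$, and running it until it asks for another bit or stops. A stopped decoder ignores its input. This is well defined because every write outputs a letter. The same automaton serves all blocks. We store the following.
\begin{enumerate}
\item For each block $Y$, its codeword, padded with zeros to $k=\lceil\ell_Y/b\rceil\le K$ digits and encoded by Lemma \ref{lem:search}. These encodings are concatenated.
\item For each block, a header of $O(\lg n)$ bits. It contains the start state $q_0$, the number $k$, the address of the encoding, and the number of occurrences of each letter before the block.
\item The table of Lemma \ref{lem:search}.
\item A second table, indexed by a state $q$, a digit $d$ and a number $1\le i'\le r$. If the decoder outputs its $i'$-th letter during the transition $\Delta(q,d)$, the entry holds the counters just after that letter.
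\end{enumerate}

To compute $rk_L(c,i)$, suppose that $i$ is the $i'$-th position of its block, and read the header of that block. Let $\Pi(q)$ say that the counters of $q$ sum to at least $i'$. This is false at $q_0$, and it is true at $q_k$ by Lemma \ref{lem:decoder}. So Lemma \ref{lem:search} returns the transition $(q,d)$ during which the $i'$-th letter is output. The second table gives the number of occurrences of $c$ among the first $i'$ letters of the block, and we add the count from the header. The time is $O(1+\lg K)=O(\lg r)$.

\subsection{Space Analysis}

The encoding of $Y$ takes at most $\ell_Y+b+2$ bits, where $b=O(\lg r)$. The two tables take $D^{O(1)}=r^{O(1)}$ bits. By Lemma \ref{lem:decoder}, there is an integer constant $C$ such that the total space is at most
\begin{equation}\label{eq:space}
H+\frac{Cn\lg n}{r}+r^C .
\end{equation}
Take $\delta=1/(2C+2)$ and $r=(C+1)2^t$. For $t\le\delta\lg n$ and large $n$ we have $r^{C+1}\le n$. Hence all addresses fit in $O(1)$ words, and $r^C\le n/r$. The space is at most $H+n\lg n/2^t$ and the query time is $O(t)$. This proves Theorem \ref{thm:rank}.\qed

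\section{Wider Trees and a Locally Decodable MTF Code}\label{sec:wide}

For a string $m$, let $H_0(m)$ be the sum, over its entries, of $\lg(1/f)$, where $f$ is the relative frequency of the entry in $m$. Sinha and Weinstein also show that MTF without run-length coding admits a sharper trade-off over $H_0(\MTF(L))$ \cite[Section 4]{SW}. Splitting words into more than two parts recovers that result and extends it to $\RLX$.

\begin{theorem}\label{thm:wide}
For every $t\ge1$, every $L\in\Sigma^n$ can be stored in
\[
\min\{H,\,H_0(\MTF(L))\}+\frac{n}{((\lg n)/t)^t}+n^{1-\Omega(1)}
\]
bits, so that \textsc{Rank} queries, and hence the letters $L_i$, are computed in time $O(t)$.
\end{theorem}

\begin{proof}
If we parse every zero as a separate token, then $H$ becomes $H_0(\MTF(L))$, and Section \ref{sec:rank} remains valid. So it suffices to treat $H$. Put $\lambda=(\lg n)/t$, and let $\lambda_0$ be a large constant. If $\lambda<\lambda_0$, apply Theorem \ref{thm:rank} with parameter $\lfloor\delta\lg n\rfloor=O(t)$. Otherwise take $B=\lfloor\sqrt\lambda\rfloor$ and $r=\lceil C\lambda^t\lg n\rceil$. Since $\lg n=\lambda t\le\lambda^{2t}$, we have $\lg r=O(t\lg\lambda)$.

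In Lemma \ref{lem:search}, split a word of length $k\ge2$ into $g=\min(B,k)$ parts, with lengths $k_1,\dots,k_g$ as equal as possible. Replace pairs by tuples $(u_1,\dots,u_g)$ with $u_1\in\cN(q,k_1)$ and $u_{j+1}\in\cN(e(u_j),k_{j+1})$. Group the tuples by $e(u_g)$ and use bins of size $D^{g-1}$. A position in a bin now takes $g-1$ digits, so the string of the word still has $k-1$ digits. Inequality \eqref{eq:count} becomes
\[
\nu_k\le\frac{\nu_{k_1}\cdots\nu_{k_g}}{D^{g-1}}+|Q|\le D(1+\eta)^{k-g}+\eta D\le D(1+\eta)^{k-1},
\]
and the encoding has the same length as before.

Index the table by $q$, $k$, the name, the $g-1$ digits, and the query offset $i'$. Let it return the start state, length, name and relative address of the first part whose end state satisfies $\Pi$. The tables now take
\[
r^{O(B)}=n^{O((\lg\lambda)/\sqrt\lambda)}\le\sqrt n
\]
bits, if $\lambda_0$ is large enough. In particular $r\le n$ and every index fits in $O(1)$ words. Each level of the search costs $O(1)$ time, and there are $O(1+\lg r/\lg B)=O(t)$ levels. The middle term of \eqref{eq:space} is at most $n/\lambda^t$.
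\end{proof}

\begin{thebibliography}{99}

\bibitem{BSTW} J.~L. Bentley, D.~D. Sleator, R.~E. Tarjan and V.~K. Wei. A locally adaptive data compression scheme. \emph{Communications of the ACM}, 29(4), 1986.

\bibitem{BW} M.~Burrows and D.~J. Wheeler. A block-sorting lossless data compression algorithm. Research Report 124, DEC Systems Research Center, 1994.

\bibitem{DPT} Y.~Dodis, M.~\Pat\ and M.~Thorup. Changing base without losing space. In \emph{STOC}, 2010.

\bibitem{Duda} J.~Duda. Asymmetric numeral systems: entropy coding combining speed of Huffman coding with compression rate of arithmetic coding. arXiv:1311.2540, 2013.

\bibitem{FM} P.~Ferragina and G.~Manzini. Opportunistic data structures with applications. In \emph{FOCS}, 2000.

\bibitem{HV} P.~G. Howard and J.~S. Vitter. Practical implementations of arithmetic coding. In \emph{Image and Text Compression}, Kluwer, 1992.

\bibitem{LLYZ} T.~Li, J.~Liang, H.~Yu and R.~Zhou. Dynamic ``Succincter''. In \emph{FOCS}, 2023. arXiv:2309.12950.

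\bibitem{Pat} M.~\Pat. Succincter. In \emph{FOCS}, 2008.

\bibitem{Ris} J.~Rissanen. Generalized Kraft inequality and arithmetic coding. \emph{IBM Journal of Research and Development}, 20(3), 1976.

\bibitem{SW} S.~Sinha and O.~Weinstein. Local decodability of the Burrows-Wheeler transform. In \emph{STOC}, 2019. Section numbers refer to arXiv:1808.03978.

\bibitem{VWY} E.~Viola, O.~Weinstein and H.~Yu. How to store a random walk. In \emph{SODA}, 2020. arXiv:1907.10874.

\bibitem{WNC} I.~H. Witten, R.~M. Neal and J.~G. Cleary. Arithmetic coding for data compression. \emph{Communications of the ACM}, 30(6), 1987.

\end{thebibliography}

\end{document}
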